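# Isoperimetry of the invariant distribution of the Unadjusted Langevin Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi\propto e^{-U}$ be a distribution on $\mathbb R^d$ whose potential has a Lipschitz gradient, and let $\pi_\gamma$ be the invariant distribution of the Unadjusted Langevin Algorithm with step size $\gamma$. Vempala and Wibisono asked whether $\pi_\gamma$ inherits the logarithmic Sobolev inequality, or the Poincaré inequality, of $\pi$. We answer both questions. The logarithmic Sobolev inequality is inherited, up to a universal factor, when $\gamma$ is below a multiple of $d^{-1/2}$ that depends only on the smoothness and logarithmic Sobolev constants. No convexity is needed. The order $d^{-1/2}$ is optimal: for a family of targets with bounded constants, the Poincaré constant of $\pi_\gamma$ grows exponentially with $\gamma^2d$. The Poincaré inequality alone is not inherited in any uniform sense, even in dimension two and for arbitrarily small step sizes. The positive result combines a synchronous coupling with the regularizing effect of the Euler scheme, following an idea of Durmus and Moulines.

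## 1 Introduction

Guarantees for gradient-based samplers are now often stated under isoperimetric assumptions rather than convexity, because such assumptions cover many non-log-concave posterior distributions. An unadjusted sampler, however, does not converge to its target. Its long-run fluctuations and its speed of convergence depend on the distribution to which it does converge.

The setting is the following. The target $\pi$ has density proportional to $e^{-U}$ on $\mathbb R^d$. It is reversible for the Langevin diffusion
$$dY_s=-\nabla U(Y_s)\,ds+\sqrt2\,dB_s, \tag{1}$$
whose semigroup is denoted by $(P_s)_{s\ge0}$. The Unadjusted Langevin Algorithm (ULA) is the Markov chain
$$X_{k+1}=X_k-\gamma\nabla U(X_k)+\sqrt{2\gamma}\,Z_{k+1}, \tag{2}$$
where the $Z_k$ are independent standard Gaussian vectors. Its kernel $R_\gamma$ has a positive density. Hence $R_\gamma$, and each of its powers, has at most one invariant distribution. We write $\pi_\gamma$ for this distribution when it exists.

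For strongly convex $U$, non-asymptotic bounds for (2) go back to Dalalyan [10] and to Durmus and Moulines [11]. Pedrotti and Whalley [18] recently showed that the Wasserstein distance between $\pi$ and $\pi_\gamma$ is then of order $\gamma\sqrt d$, with no higher smoothness. Vempala and Wibisono [19] replaced convexity by a logarithmic Sobolev inequality. Their results in Rényi divergence assume that $\pi_\gamma$ itself satisfies a logarithmic Sobolev or a Poincaré inequality. They asked whether these two assumptions follow from isoperimetry and smoothness of $\pi$.

The answer is positive for strongly convex $U$, as shown in the extended version of [19]. For convex $U$, Altschuler and Talwar [4] proved concentration bounds for $\pi_\gamma$. Liu, Majka and Monmarché [14] obtained a Poincaré inequality when the drift is contractive at infinity and the noise is large enough. Other works either avoid $\pi_\gamma$ [9] or keep its isoperimetry as a hypothesis [16]. To our knowledge, the question has remained open under isoperimetry and smoothness alone. Bounds on the bias do not answer it, since functional inequalities depend on sets of arbitrarily small probability.

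This paper makes three contributions.

- Suppose that $\nabla U$ is $L$-Lipschitz and that $\pi$ satisfies a logarithmic Sobolev inequality with constant $1/\alpha$. Put $\kappa=L/\alpha$. If $\gamma L\le c_0\kappa^{-3/2}(d\log2\kappa)^{-1/2}$, then $\pi_\gamma$ satisfies the same inequality with constant $2^{14}/\alpha$ (Theorem 4).
- The exponent of $d$ cannot be improved. For an explicit potential with $L=6$ and $\alpha=1/40$, the Poincaré constant of $\pi_\gamma$ and the mixing time of ULA are exponentially large in $\gamma^2d$ (Theorem 5).
- If $\pi$ satisfies only a Poincaré inequality, then no condition on $\gamma$ in terms of $L$, $d$ and the Poincaré constant of $\pi$ gives any bound on the Poincaré constant of $\pi_\gamma$ (Theorem 6).

The first result rests on the main device of [11]. There, the scheme and the diffusion are driven by the same Brownian motion, and a dimension-free smoothing estimate turns the distance between them into a total variation bound. We perform this conversion on each block of unit duration, and for moments of likelihood ratios. This transfers the hypercontractivity of $(P_s)$ to ULA.

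Section 2 contains the logarithmic Sobolev inequality. Sections 3 and 4 contain the two negative results. Section 5 gives the smoothing estimates, which hold for general functional autoregressive models. The remaining proofs are in the appendices.

### Notations and conventions

For a probability measure $\nu$ and $f\ge0$, set $\mathrm{Ent}_\nu(f)=\nu(f\log f)-\nu(f)\log\nu(f)$. We denote by $C_{LS}(\nu)$ and $C_P(\nu)$ the best constants in
$$\mathrm{Ent}_\nu(g^2)\le2C_{LS}(\nu)\,\nu(|\nabla g|^2),\qquad \mathrm{Var}_\nu(g)\le C_P(\nu)\,\nu(|\nabla g|^2),$$
over bounded Lipschitz functions $g$. One has $C_P\le C_{LS}$. For $p>0$, $\|f\|_{p,\nu}=\nu(|f|^p)^{1/p}$. We write $\nu(f;A)=\nu(f1_A)$ and $x_+=\max(x,0)$. The letters $c$ and $C$ denote positive constants which may change from line to line. They are universal unless stated otherwise.

## 2 Logarithmic Sobolev inequality for the invariant distribution of ULA

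We work under two assumptions.

**H1.** $U$ is continuously differentiable, $e^{-U}$ is integrable, and $\nabla U$ is $L$-Lipschitz.

**H2.** $C_{LS}(\pi)\le1/\alpha$ for some $\alpha\in(0,L]$. We set $\kappa=L/\alpha$.

Replacing $U$ by $U(\cdot/\sqrt L)$ changes $(L,\alpha,\gamma)$ into $(1,\alpha/L,\gamma L)$ and multiplies $C_{LS}(\pi_\gamma)$ by $L$. We therefore take $L=1$ in Propositions 1–3.

H2 is used through the direct and reverse hypercontractive inequalities; see [12], [6, Section 5.2] and [7, Section 2]. For $f,g\ge0$,
$$\begin{aligned}\pi(fP_sg)&\le\|f\|_{a,\pi}\|g\|_{b,\pi}&&\text{if }a,b>1,\ (a-1)(b-1)\ge e^{-2\alpha s},\\ \pi(fP_sg)&\ge\|f\|_{a,\pi}\|g\|_{b,\pi}&&\text{if }a,b\in(0,1),\ (1-a)(1-b)\ge e^{-2\alpha s}.\end{aligned} \tag{3}$$

For $\gamma\le1/2$, set
$$n=\lfloor1/\gamma\rfloor,\qquad t=n\gamma\in[1/2,1],\qquad K=R_\gamma^n,\qquad\mu=\pi K.$$
Let $Y$ solve (1) with $Y_0\sim\pi$, and let $(\mathcal F_s)$ be the filtration generated by $Y_0$ and $B$. For $j\ge1$, start the scheme (2) at $Y_{(j-1)t}$ and drive it for $n$ steps with the increments of $B$ on $[(j-1)t,jt]$. Call the result $\Xi_j$, and put $\Delta_j=\Xi_j-Y_{jt}$. Given $\mathcal F_{(j-1)t}$, the law of $\Xi_j$ is $K(Y_{(j-1)t},\cdot)$. In particular $\Xi_j\sim\mu$.

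**Proposition 1.** *Assume H1 with $L=1$, and $\gamma\le1/2$. For all $m\ge1$ and $0\le\lambda\le1/(64\gamma^2)$,*
$$\mathbb E\exp\Big(\lambda\sum_{j=1}^m|\Delta_j|^2\Big)\le\exp(32\lambda m\gamma^2d).$$

*Proof.* See Appendix A.1. ∎

The order $\gamma\sqrt d$ of $\Delta_j$ agrees with [18]. We obtain it from the forward–backward martingale decomposition of Lyons and Zheng [15].

The sequence $(\Xi_j)$ is not a ULA chain, because it restarts from the diffusion at each block. The smoothing estimate of Section 5 shows that a change of measure with small moments removes these restarts. Comparisons through such an auxiliary process also appear in [3]. We use $\mu$ rather than $\pi$ as the reference measure, so that each error has a full block in which to be smoothed out.

**Proposition 2.** *Assume H1 and H2 with $L=1$. Let $m\ge1$, $2\le r\le1/(64\gamma)$ and $\varepsilon=2^9mr\gamma^2d$. Let $f,g\ge0$.*

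*(i) If $a,b>1$ and $(a-1)(b-1)\ge e^{-\alpha(m-1)}$, then*
$$\mu(fK^mg)\le e^{\varepsilon}\,\|f\|_{ar/(r-1),\mu}\,\|g\|_{br/(r-1),\mu}.$$

*(ii) If $a,b\in(0,1)$ and $(1-a)(1-b)\ge e^{-\alpha(m-1)}$, then*
$$\mu(fK^mg)\ge e^{-\varepsilon}\,\|f\|_{ar/(r+1),\mu}\,\|g\|_{br/(r+1),\mu}.$$

*Proof.* See Appendix A.2. ∎

Applied to the density of $\pi_\gamma$, these bounds compare $\pi_\gamma$ with $\mu$ from both sides, including on very small sets.

**Proposition 3.** *Assume H1 and H2 with $L=1$, and $\gamma\le\alpha/25600$. Then $\pi_\gamma$ exists. Set $\delta=\alpha/100$ and $\mathsf B=C_1\kappa^2\log(2\kappa)\gamma^2d$, where $C_1$ is a sufficiently large universal constant. For all $g\ge0$,*
$$e^{-\mathsf B}\|g\|_{1-\delta,\mu}\le\pi_\gamma(g)\le e^{\mathsf B}\|g\|_{1+\delta,\mu}. \tag{4}$$

*Proof.* See Appendix A.3. ∎

It follows that $K^2$ improves integrability with respect to $\pi_\gamma$, with an operator norm close to one. Passing from such a bound to a logarithmic Sobolev inequality through local inequalities is a known route for non-reversible processes; see for example [17].

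**Theorem 4.** *There is a universal constant $c_0>0$ with the following property. Assume H1, H2 and*
$$\gamma L\le\frac{c_0}{\kappa^{3/2}\sqrt{d\log(2\kappa)}}.$$
*Then $\pi_\gamma$ exists and $C_{LS}(\pi_\gamma)\le2^{14}/\alpha$.*

*Proof.* See Appendix A.4. ∎

In this range of step sizes, the hypotheses on $\pi_\gamma$ in [19] therefore follow from H1 and H2. So does the geometric convergence of ULA to $\pi_\gamma$ in Rényi divergence proved there. By the Herbst argument, Lipschitz functions are also sub-Gaussian under $\pi_\gamma$, with a dimension-free constant.

## 3 Lower bounds for large step sizes

For strongly convex potentials, any $\gamma\le1/L$ is admissible. We now show that under H1 and H2 the step size must depend on the dimension. For $(a,s)\in\mathbb R^2$, set
$$\psi(a,s)=(a-|s|)_+^2-2(a/2-|s|)_+^2 .$$
For $x=(z,s)\in\mathbb R^d\times\mathbb R$, define
$$U(x)=\frac{|x|^2}2+\psi(a(z),s),\qquad a(z)=\frac{|z|-\sqrt d}{10}. \tag{5}$$

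**Theorem 5.** *There is a universal constant $c>0$ such that, for every $d\ge1$, the potential (5) has the following properties.*

*(i) It satisfies H1 and H2 with $L=6$ and $\alpha=1/40$.*

*(ii) For every $\gamma\le1/12$, $\pi_\gamma$ exists and $C_P(\pi_\gamma)\ge ce^{c\gamma^2d}-1$.*

*(iii) For such $\gamma$, let $\nu$ be $\pi_\gamma$ conditioned on $\{s>0\}$. Then $\|\nu R_\gamma^k-\pi_\gamma\|_{TV}\ge1/4$ for all $k\le ce^{c\gamma^2d}$.*

*Proof.* See Appendix B. ∎

When $a>0$, the potential is a double well in $s$, with a barrier of order $a^2$. Under $\pi$, the variable $a$ is of order one and the barrier is harmless. The scheme inflates $|z|$ by an amount of order $\gamma\sqrt d$, and so holds the chain where the barrier is high.

For fixed $\kappa\ge240$, Theorems 4 and 5 show that the admissible step sizes are exactly those with $\gamma L=O(d^{-1/2})$. We do not determine the optimal power of $\kappa$.

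## 4 Lower bounds under a Poincaré inequality

If H2 is weakened to a Poincaré inequality, reducing the step size no longer helps.

**Theorem 6.** *There are universal constants $L_0$ and $C_0$ with the following property. For every $\gamma\in(0,1/20]$ and $M\ge1$, there is a potential on $\mathbb R^2$ satisfying H1 with $L=L_0$, such that $\pi_\gamma$ exists and*
$$C_P(\pi)\le C_0,\qquad C_P(\pi_\gamma)>M.$$

*Proof.* See Appendix C. ∎

Adding independent Gaussian coordinates extends the result to every $d\ge2$. The potential depends on $\gamma$ and $M$, and it is not convex.

The example is a long circular valley with one lowest point and one highest point. One of the two slopes carries a fine ripple, which the scheme perceives as additional noise. The chain climbs this slope more easily than the other and then slides down the other one. This produces a long, nearly flat stretch in the density of $\pi_\gamma$. Circulation caused by a non-uniform temperature is known in physics from the work of Büttiker [8] and Landauer [13]. Table 1 collects the results.

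| Assumption on $\pi$, besides H1 | Step size | Conclusion for $\pi_\gamma$ |
|---|---|---|
| $\alpha$-strongly log-concave [19] | $\gamma L\le1$ | $C_{LS}\le2/\alpha$ |
| H2 (Theorem 4) | $\gamma L\le c(\kappa)d^{-1/2}$ | $C_{LS}\le2^{14}/\alpha$ |
| H2 (Theorem 5) | $\gamma L\gg d^{-1/2}$ | $C_P$ can be exponential in $\gamma^2d$ |
| Poincaré, $d\ge2$ (Theorem 6) | arbitrarily small | no uniform bound on $C_P$ |

*Table 1: Functional inequalities for the invariant distribution of ULA.*

## 5 Regularization for functional autoregressive models

Let $\gamma\le1/2$ and $n=\lfloor1/\gamma\rfloor$, and let $h:\mathbb R^d\to\mathbb R^d$ be $(1+\gamma)$-Lipschitz. Consider the chain $X_{i+1}=h(X_i)+\sqrt{2\gamma}Z_{i+1}$. Denote its $n$-step kernel by $K$ and the density of $K$ by $k$. ULA with $L=1$ is the case $h=\mathrm{Id}-\gamma\nabla U$.

For such chains, [11] bounds the total variation distance between $K(x,\cdot)$ and $K(y,\cdot)$ by a reflection coupling. We need the analogous bound for moments of the likelihood ratio. It follows from the shift argument of [5, 2], which we include for completeness.

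**Lemma 7.** *Let $x,y\in\mathbb R^d$.*

*(i) If $|\theta|\ge1$, then $\int\{k(x,z)/k(y,z)\}^\theta k(y,z)\,dz\le\exp(8\theta^2|x-y|^2)$.*

*(ii) $C_{LS}(K^2(x,\cdot))\le4e^4$.*

*Proof.* (i) Let $X_0=y$ and $X_0'=x$, and define
$$X'_{i+1}=h(X'_i)+\sqrt{2\gamma}(Z_{i+1}-v_i),\qquad v_i=\frac{h(X'_i)-h(X_i)}{(n-i)\sqrt{2\gamma}}.$$
By induction, $|X_i'-X_i|\le(1+\gamma)^i(1-i/n)|x-y|$. Hence $X_n'=X_n$ and
$$\sum_{i<n}|v_i|^2\le\frac{e^2|x-y|^2}{2n\gamma}\le8|x-y|^2 .$$
Let $\Lambda=\exp\sum_{i<n}(\langle v_i,Z_{i+1}\rangle-|v_i|^2/2)$. Under $\Lambda\cdot\mathbb P$, the vectors $Z_{i+1}-v_i$ are independent and standard Gaussian. Therefore $k(x,X_n)/k(y,X_n)=\mathbb E[\Lambda\mid X_n]$. By Jensen's inequality, the integral is at most $\mathbb E\Lambda^\theta\le\exp(4\theta(\theta-1)|x-y|^2)$.

(ii) The map $(Z_1,\dots,Z_{2n})\mapsto X_{2n}$ is Lipschitz with constant at most $\sqrt{4n\gamma}\,(1+\gamma)^{2n}\le2e^2$. The claim follows from the Gaussian logarithmic Sobolev inequality. ∎

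## A Proofs of Section 2

### A.1 Proof of Proposition 1

For $0\le i\le n$, let $D_i^j$ be the difference between the scheme and the diffusion after $i$ steps of block $j$. Let
$$E_i^j=\int_{(j-1)t}^{(j-1)t+i\gamma}\{\nabla U(Y_s)-\nabla U(Y_{\gamma\lfloor s/\gamma\rfloor})\}\,ds .$$
The Brownian terms cancel, so $|D_i^j|\le|E_i^j|+\gamma\sum_{l<i}|D_l^j|$. The discrete Grönwall lemma gives
$$|\Delta_j|\le|E_n^j|+\gamma\sum_{i<n}(1+\gamma)^{n-1-i}|E_i^j| .$$
The weights do not depend on $j$, and their sum is $(1+\gamma)^n\le e$. Two applications of Jensen's inequality yield
$$\mathbb E\exp\Big(\lambda\sum_j|\Delta_j|^2\Big)\le\max_{i\le n}\mathbb E\exp\Big(8\lambda\sum_j|E_i^j|^2\Big). \tag{6}$$

Fix $i$. By mollification and Fatou's lemma, we may replace $\nabla U$ in the definition of $E_i^j$ by a smooth $1$-Lipschitz field $b$ with bounded second derivatives. The process $Y$ is left unchanged. Let $\mathscr A$ be the generator of (1), and set
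$$M_s=b(Y_s)-b(Y_0)-\int_0^s\mathscr Ab(Y_u)\,du=\sqrt2\int_0^s\nabla b(Y_u)\,dB_u .$$
Put $S=mt$. By reversibility, $(Y_{S-s})_{s\le S}$ has the same law as $(Y_s)_{s\le S}$. Let $\hat M$ be the corresponding martingale for the reversed process. For $u\le s$, the terms involving $\mathscr Ab$ cancel in the difference:
$$2\{b(Y_s)-b(Y_u)\}=(M_s-M_u)-(\hat M_{S-u}-\hat M_{S-s}).$$
Take for $u$ a grid point, integrate over $s\in[u,u+\gamma]$, and sum over the steps. We get $E_i^j=(I_j-\hat I_j)/2$. Here $I_j$ is the integral against $M$ of a deterministic function with values in $[0,\gamma]$, supported in block $j$. The variable $\hat I_j$ has the same form for $\hat M$ and the reversed block.

Since $t\le1$ and $\|\nabla b\|\le1$, we have $\mathbb E[e^{\langle v,I_j\rangle}\mid\mathcal F_{(j-1)t}]\le e^{\gamma^2|v|^2}$ for all $v\in\mathbb R^d$. Take $v=4\sqrt\lambda Z$ with $Z$ an independent standard Gaussian vector, and integrate in $Z$:
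$$\mathbb E[e^{8\lambda|I_j|^2}\mid\mathcal F_{(j-1)t}]\le(1-32\lambda\gamma^2)^{-d/2}\le e^{32\lambda\gamma^2d}.$$
Successive conditioning gives $\mathbb E\exp(8\lambda\sum_j|I_j|^2)\le e^{32\lambda m\gamma^2d}$. The same bound holds for $(\hat I_j)$, by conditioning in reversed time. Finally $|E_i^j|^2\le(|I_j|^2+|\hat I_j|^2)/2$, so the Cauchy–Schwarz inequality and (6) conclude the proof. ∎

### A.2 Proof of Proposition 2

Let $k$ be the density of $K$, and set
$$G_j=\frac{k(\Xi_j,\Xi_{j+1})}{k(Y_{jt},\Xi_{j+1})},\qquad G=\prod_{j=1}^mG_j .$$
Given $\mathcal F_{jt}$, the vector $\Xi_{j+1}$ has density $k(Y_{jt},\cdot)$. Hence $\mathbb E[G_j\,g(\Xi_{j+1})\mid\mathcal F_{jt}]=Kg(\Xi_j)$, and by backward induction
$$\mu(fK^mg)=\mathbb E[G\,f(\Xi_1)\,g(\Xi_{m+1})]. \tag{7}$$

Let $\theta=\pm r$ and $\Sigma=\sum_{j\le m}|\Delta_j|^2$. Lemma 7(i) gives $\mathbb E[G_j^{2\theta}\mid\mathcal F_{jt}]\le e^{32r^2|\Delta_j|^2}$. As $\Delta_j$ is $\mathcal F_{jt}$-measurable, it follows that $\mathbb E[G^{2\theta}e^{-32r^2\Sigma}]\le1$. By the Cauchy–Schwarz inequality and Proposition 1,
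$$\mathbb EG^{\pm r}\le\big(\mathbb Ee^{32r^2\Sigma}\big)^{1/2}\le e^{r\varepsilon}. \tag{8}$$

Define $\tilde f$ by $\tilde f(Y_t)=\mathbb E[f(\Xi_1)\mid Y_t]$. The Markov property gives
$$\mathbb E[f(\Xi_1)g(\Xi_{m+1})]=\pi\big(\tilde f\,P_{(m-1)t}Kg\big).$$
For $a,b>1$, Jensen's inequality gives $\|\tilde f\|_{a,\pi}\le\|f\|_{a,\mu}$ and $\|Kg\|_{b,\pi}\le\|g\|_{b,\mu}$. Both inequalities are reversed for $a,b\in(0,1)$. Since $2t\ge1$, (3) shows that
$$\mathbb E[f(\Xi_1)g(\Xi_{m+1})]\le\|f\|_{a,\mu}\|g\|_{b,\mu} \tag{9}$$
under the conditions of (i), and that the opposite inequality holds under those of (ii).

For (i), apply Hölder's inequality to (7) with exponents $r$ and $r/(r-1)$. Then use (8), and (9) for the functions $f^{r/(r-1)}$ and $g^{r/(r-1)}$. For (ii), argue in the same way with the reverse Hölder inequality and exponents $-r$ and $r/(r+1)$. ∎

### A.3 Proof of Proposition 3

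All norms in this proof are taken with respect to $\mu$.

*Existence.* Apply Proposition 2(i) with $r=5$, $a=6/5$, $b=8/5$ and $m=\lceil3\kappa\rceil+1$. Let $f$ be a probability density with respect to $\mu$, and let $f'$ be the density of $(f\mu)K^m$. By duality and interpolation,
$$\|f'\|_2\le e^{C\kappa\gamma^2d}\|f\|_{3/2}\le e^{C\kappa\gamma^2d}\|f\|_2^{2/3}.$$
The iterates of $f=1$ under $f\mapsto f'$ therefore have $L^2$ norm at most $e^{3C\kappa\gamma^2d}$. This map is linear and bounded on $L^2(\mu)$. So any weak limit point $\rho$ of the Cesàro means of the iterates is an invariant density for $K^m$.

The measure $(\rho\mu)R_\gamma$ is also invariant for $K^m$, so it equals $\rho\mu$. Thus $\pi_\gamma=\rho\mu$ exists. Moreover
$$\|\rho\|_2\le e^{C\kappa\gamma^2d},\qquad\|\rho\|_{1/3}\ge\|\rho\|_2^{-4}, \tag{10}$$
where the second bound follows from $1=\|\rho\|_1\le\|\rho\|_{1/3}^{1/5}\|\rho\|_2^{4/5}$.

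*Comparison.* Now take $r=4/\delta=400\kappa$ and $m=\lceil\kappa\log(4/\delta)\rceil+1$. Then $r\le1/(64\gamma)$, $e^{-\alpha(m-1)}\le\delta/4$ and $\varepsilon\le C\kappa^2\log(2\kappa)\gamma^2d$. By invariance, $\pi_\gamma(g)=\mu(\rho K^mg)$.

Proposition 2(i) with $a=3/2$ and $b=1+\delta/2$ gives $\pi_\gamma(g)\le e^\varepsilon\|\rho\|_2\|g\|_{1+\delta}$. Proposition 2(ii) with $a=1/2$ and $b=1-\delta/2$ gives $\pi_\gamma(g)\ge e^{-\varepsilon}\|\rho\|_{1/3}\|g\|_{1-\delta}$. Together with (10), these bounds prove (4). ∎

### A.4 Proof of Theorem 4

Take $L=1$. For $c_0$ small enough, Proposition 3 applies and $32\kappa\mathsf B\le1/2$. Let $\rho=d\pi_\gamma/d\mu$ and $q=(1+\delta)/\delta$. By duality, the upper bound in (4) gives the first inequality below. The lower bound in (4), applied to $g^{\sigma/(1-\delta)}$, gives the second:
$$\|\rho\|_{q,\mu}\le e^{\mathsf B},\qquad\|g\|_{\sigma,\mu}\le e^{\mathsf B}\|g\|_{\sigma/(1-\delta),\pi_\gamma}\quad(\sigma\ge1). \tag{11}$$

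*Step 1: hyperboundedness with respect to $\pi_\gamma$.* Apply Proposition 2(i) with $m=2$, $r=4/\delta$ and $a=b=2-\alpha/3$. This is allowed because $1-\alpha/3\ge e^{-\alpha/2}$, and we have $\varepsilon\le\mathsf B$. Put $\sigma=a/(1-\delta/4)\le2$ and $1/\sigma_1=1/\sigma-1/q$. For $f,g\ge0$,
$$\pi_\gamma(fK^2g)\le e^{\mathsf B}\|f\rho\|_{\sigma,\mu}\|g\|_{\sigma,\mu}\le e^{2\mathsf B}\|f\|_{\sigma_1,\mu}\|g\|_{\sigma,\mu}.$$
Since $\sigma\le\sigma_1\le\sigma/(1-2\delta)$, we have
$$\frac{\sigma_1}{1-\delta}\le\frac{2-\alpha/3}{1-4\delta}\le p:=2-\frac\alpha4 .$$
By (11),
$$\pi_\gamma(fK^2g)\le e^{4\mathsf B}\|f\|_{p,\pi_\gamma}\|g\|_{p,\pi_\gamma}. \tag{12}$$

*Step 2: a defective inequality.* Let $g$ be bounded and Lipschitz with $\pi_\gamma(g^2)=1$. Set $f=g^2$ and $F=K^2f$. The probability measure $f(y)\pi_\gamma(dx)K^2(x,dy)$ has marginals $F\pi_\gamma$ and $f\pi_\gamma$. Apply Jensen's inequality under this measure to $\log\{F(x)^{1/p}f(y)^{1/p-1}\}$, and then use (12):
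$$\frac1p\mathrm{Ent}_{\pi_\gamma}(F)-\Big(1-\frac1p\Big)\mathrm{Ent}_{\pi_\gamma}(f)\le\log\pi_\gamma\big(F^{1/p}K^2f^{1/p}\big)\le4\mathsf B .$$
Hence $\mathrm{Ent}_{\pi_\gamma}(F)\le(1-\alpha/4)\mathrm{Ent}_{\pi_\gamma}(f)+8\mathsf B$. On the other hand, invariance and Lemma 7(ii) give
$$\mathrm{Ent}_{\pi_\gamma}(f)-\mathrm{Ent}_{\pi_\gamma}(F)=\int\mathrm{Ent}_{K^2(x,\cdot)}(g^2)\,\pi_\gamma(dx)\le8e^4\,\pi_\gamma(|\nabla g|^2).$$
Combining the two bounds,
$$\mathrm{Ent}_{\pi_\gamma}(g^2)\le32e^4\kappa\,\pi_\gamma(|\nabla g|^2)+32\kappa\mathsf B .$$
The last term is at most $1/2$. Lemma 9 below gives $C_{LS}(\pi_\gamma)\le256e^4\kappa\le2^{14}\kappa$. ∎

## B Proof of Theorem 5

The function $\psi$ equals $a^2/2-s^2$ on $\{|s|\le a/2\}$, equals $(a-|s|)^2$ on $\{a/2\le|s|\le a\}$, and vanishes elsewhere. It is $C^1$, its gradient is $4$-Lipschitz, and
$$0\le\psi\le a_+^2/2,\qquad0\le\partial_a\psi\le a_+,\qquad0\le-\mathrm{sign}(s)\,\partial_s\psi\le a_+ . \tag{13}$$
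Write $\Psi(x)=\psi(a(z),s)$ and $r=|z|-\sqrt d$.

### B.1 Proof of (i)

The function $\Psi$ vanishes for $|z|\le\sqrt d$. Elsewhere $\|\partial_a\psi\,\nabla^2a\|\le1/100$. Hence $\nabla U$ is $6$-Lipschitz.

For H2 we use a perturbation argument in the manner of [1]. Let $\mathcal N$ be the standard Gaussian measure, so that $\pi=e^{-\Psi}\mathcal N/\mathcal Z$ with $\mathcal Z\le1$. Let $\pi(g^2)=1$, and put
$$\tilde g=ge^{-\Psi/2}\mathcal Z^{-1/2},\quad E=\mathrm{Ent}_{\mathcal N}(\tilde g^2),\quad W=\mathcal N(\tilde g^2r_+^2),\quad I=\pi(|\nabla g|^2).$$
Gaussian concentration gives $\mathcal N(r>u)\le e^{-u^2/2}$, and hence $\mathcal N(e^{r_+^2/4})\le2$. The entropy inequality then gives $W\le4E+3$.

By (13), $|\nabla\Psi|^2\le r_+^2/50$ and $\Psi\le r_+^2/200$. The Gaussian logarithmic Sobolev inequality therefore gives $E\le4I+W/50$. Moreover $\mathrm{Ent}_\pi(g^2)\le E+W/200$. These three bounds imply $\mathrm{Ent}_\pi(g^2)\le5I+1/2$, and Lemma 9 gives $C_{LS}(\pi)\le40$.

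### B.2 Proof of (ii) and (iii)

By (13), $\langle x,\nabla\Psi\rangle\ge-|x|^2/100$ and $|\nabla\Psi|\le|x|/7$. Hence $|x-\gamma\nabla U(x)|^2\le(1-\gamma)|x|^2$. The chain is Feller with bounded second moments, so $\pi_\gamma$ exists. By uniqueness, it is invariant under $s\mapsto-s$.

For small $c$, both claims are trivial when $\gamma^2d<64$. We assume $\gamma^2d\ge64$. We use the following identity, valid for $w\in\mathbb R^l$ and a standard Gaussian vector $Z$:
$$\mathbb Ee^{-\lambda|w+\sqrt{2\gamma}Z|^2}=(1+4\lambda\gamma)^{-l/2}\exp\Big(-\frac{\lambda|w|^2}{1+4\lambda\gamma}\Big). \tag{14}$$
We also use that, for $y\ge0$ and $\gamma\le1/12$,
$$e^{-y}(e^{3\gamma y}-1)\le3\gamma ye^{-3y/4}\le5\gamma e^{-y/2}. \tag{15}$$

*The radius is inflated.* Let $q=|z|^2-d$, $\lambda=\gamma/16$ and $V_1=e^{-\lambda q}$. The $z$-component $w$ of $x-\gamma\nabla U(x)$ has norm $(1-\gamma)|z|-\gamma\partial_a\psi/10$. Since $r_+|z|\le q_+$,
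$$(1-\gamma)^2|z|^2-\gamma q_+/50\le|w|^2\le|z|^2 .$$
Insert this in (14), and use $\log(1+\beta)\ge\beta-\beta^2/2$ and $(1+\beta)^{-1}\ge1-\beta$ with $\beta=\gamma^2/4$. This gives
$$\log\frac{R_\gamma V_1}{V_1}\le\lambda\gamma\Big\{-\frac{3\gamma d}4+\frac{\gamma^2d}4+\Big(2-\frac{3\gamma}4\Big)q+\frac{q_+}{50}\Big\}\le\lambda\gamma\Big(3q_+-\frac{\gamma d}2\Big).$$

Let $q_0=\gamma d/12$. On $\{q\le q_0\}$ the right-hand side is at most $-\gamma^3d/64\le-\gamma$, so $R_\gamma V_1-V_1\le-\gamma V_1/2$. On $\{q>q_0\}$, (15) gives $R_\gamma V_1-V_1\le5\gamma e^{-\lambda q_0/2}$. As $V_1$ is bounded, $\pi_\gamma(R_\gamma V_1-V_1)=0$. Therefore $\pi_\gamma(V_1;q\le q_0)\le10e^{-\lambda q_0/2}$, and $\pi_\gamma(q\le q_0/4)\le10e^{-\lambda q_0/4}$.

If $q>q_0/4$, then $a\ge a_0:=\gamma\sqrt d/1000$. Hence
$$\pi_\gamma(a<a_0)\le10e^{-\gamma^2d/768}. \tag{16}$$

*The chain avoids $\{s=0\}$.* Let $V_2=e^{-s^2/4}$ and $\mathcal G=\{a\ge a_0,\ |s|\le a_0/2\}$. The $s$-component of $x-\gamma\nabla U(x)$ has the sign of $s$ and modulus at least $(1-\gamma)|s|$. On $\mathcal G$ it equals $(1+\gamma)s$.

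By (14), $R_\gamma V_2\le(1-\gamma/3)V_2$ on $\mathcal G$. Everywhere, $R_\gamma V_2\le e^{-(1-3\gamma)s^2/4}$, so (15) gives $R_\gamma V_2-V_2\le5\gamma e^{-s^2/8}$. By invariance and (16),
$$\eta:=\pi_\gamma(V_2)\le16\,\pi_\gamma(e^{-s^2/8};\mathcal G^c)\le160e^{-\gamma^2d/768}+16e^{-a_0^2/32}\le Ce^{-c\gamma^2d}.$$

The function $g=\max(-1,\min(s,1))$ has mean zero, and $\pi_\gamma(|s|<1)\le2\eta$. Thus $\mathrm{Var}_{\pi_\gamma}(g)\ge1-2\eta$ and $\pi_\gamma(|\nabla g|^2)\le2\eta$. This proves (ii).

From any state, $s$ changes sign in one step with probability at most $e^{-(1-\gamma)^2s^2/(4\gamma)}\le V_2$. Since $\nu R_\gamma^i\le2\pi_\gamma$ for all $i$, we get $\nu R_\gamma^k(s<0)\le2k\eta$. As $\pi_\gamma(s<0)=1/2$, this proves (iii). ∎

## C Proof of Theorem 6

### C.1 The potential

Let $H$ be large, and let $N$ be the radius of a circle of length $2H$. For $z\in\mathbb R^2\setminus\{0\}$, write $r=|z|$ and $s=N\arg z\in\mathbb R/2H\mathbb Z$. Choose a $C^2$ function $V$ on this circle such that
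$$V(s)=-s\quad\text{on }[-H+1,-1],\qquad V(s)=s+\gamma^2\cos(s/\gamma)\quad\text{on }[1,H-1],$$
and such that $V(s)-|s|$, $V'$ and $V''$ are bounded on $[-H,H]$ by a universal constant. Let $\chi:\mathbb R_+\to[0,1]$ be a fixed smooth function, equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. Set
$$U(z)=u(r)+\chi(r/N)V(s),\qquad u(r)=\begin{cases}N^2/4-r^2/2,&r\le N/2,\\(r-N)^2/2,&r\ge N/2.\end{cases}$$
The gradient of $u(|z|)$ is $1$-Lipschitz. On $\{r\ge N/4\}$ we have $|\nabla s|\le4$, $\|\nabla^2s\|\le C/N$ and $|V|\le CN$. So the second term has universally bounded gradient and Hessian, and H1 holds with a universal $L_0$.

In the coordinates $(r,s)$, the density of $\pi$ is proportional to $p=re^{-U}$. For large $H$, we have $\partial_r\log p\ge1$ when $r\le N-1$, and $\partial_r\log p\le-1$ when $r\ge N+2$. On $J=[N-2,N+2]$, $p$ is comparable to $Ne^{-V(s)}$.

Let $\bar g(s)$ be the average of $g(\cdot,s)$ over $J$. Lemma 10, applied in $r$ for each $s$, gives $\pi((g-\bar g)^2)\le C\pi(|\nabla g|^2)$. Moreover
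$$\int p\,dr\le CNe^{-V(s)},\qquad Ne^{-V(s)}\bar g'(s)^2\le C\int_J|\nabla g|^2p\,dr .$$
Lemma 10, applied to $\bar g$ with the weight $e^{-V}$ on $(-H,H)$, then gives $\mathrm{Var}_\pi(\bar g)\le C\pi(|\nabla g|^2)$. Hence $C_P(\pi)\le C_0$ for a universal $C_0$.

In the rest of this appendix, constants may depend on $\gamma$ and $M$ but not on $H$, and $H$ is large enough. A quantity is called *negligible* if it is $O(e^{-AH})$ for every $A>0$.

### C.2 Reduction to the circle

Let $F_1=\exp(\sqrt N|r-N|)$. One step of the chain changes $|r-N|$ by at most $-\gamma|u'(r)|+C(1+|Z|)$. Hence
$$R_\gamma F_1\le F_1\exp(-\gamma\sqrt N|u'(r)|+CN).$$
So $R_\gamma F_1\le F_1/2$ outside the compact set $\mathcal K=\{r\le C\sqrt N\}\cup\{|r-N|\le C\sqrt N\}$. This drift condition shows that $\pi_\gamma$ exists and that $\pi_\gamma(F_1)\le2\pi_\gamma(R_\gamma F_1;\mathcal K)$.

Next let $F_2=e^{-r^2/4}$. By (14), $R_\gamma F_2\le F_2/(1+\gamma)$ on $\{r\le N/4\}$. Elsewhere $|z-\gamma\nabla U(z)|\ge N/5$, so $R_\gamma F_2\le e^{-N^2/110}$. By invariance, $\pi_\gamma(F_2;r\le N/4)\le Ce^{-N^2/110}$. Hence $\pi_\gamma(r\le N/10)\le e^{-N^2/200}$.

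On the first part of $\mathcal K$ we have $R_\gamma F_1\le e^{2N^{3/2}}$, and on the second $R_\gamma F_1\le e^{CN}$. It follows that $\pi_\gamma(F_1)\le e^{CN}$. By Markov's inequality, the complement of
$$\mathcal A=\{|r-N|\le N^{3/4}\}$$
has negligible mass.

Let $D\in(-H,H]$ be the increment of $s$ in one step. For $z\in\mathcal A$, write the noise as $Z=(Z^1,Z^2)$ in the radial and tangential directions. In this frame the next state is
$$\big(r-\gamma(r-N)+\sqrt{2\gamma}Z^1,\ -\gamma V'(s)N/r+\sqrt{2\gamma}Z^2\big).$$
Therefore
$$|D|\le C(1+|Z|),\qquad D=-\gamma V'(s)+\sqrt{2\gamma}Z^2+o(1)\quad(H\to\infty), \tag{17}$$
where the $o(1)$ is uniform for $z\in\mathcal A$ and $Z$ in compact sets.

Below, $\mathbb E_z$ refers to one step from $z$, and $\mathbb E$ to one step from $\pi_\gamma$. By invariance, for any function $F$ on the circle with $|F|\le e^{CH}$,
$$\mathbb E\big[1_{\mathcal A}\{F(s+D)-F(s)\}\big]\quad\text{is negligible}. \tag{18}$$

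Set $\mathsf m(x)=\pi_\gamma(\mathcal A\cap\{|s-x|\le1\})$, distances being taken on the circle. By (17) and invariance, $\mathsf m(y)\ge c\,\mathsf m(x)-\pi_\gamma(\mathcal A^c)$ whenever $|x-y|\le1$. Since $\max\mathsf m\ge1/(4H)$, iterating gives $\min\mathsf m\ge e^{-CH}$. The negligible term can then be absorbed, and
$$e^{-CH}\le\mathsf m(y)\le Ce^{C|x-y|}\mathsf m(x)\qquad\text{for all }x,y. \tag{19}$$
By (17), $D$ has Gaussian tails, uniformly on $\mathcal A$. Summing over unit arcs and using (19), we obtain for every point $y$ of the circle
$$\mathbb E\big[1_{\mathcal A}\,e^{|D|}\,1_{\{|D|\ge|s-y|\}}\big]\le C\mathsf m(y). \tag{20}$$

The next lemma turns one-step inequalities into bounds on $\mathsf m$. It holds for either orientation of the circle.

**Lemma 8.** *Let $I=[a,b]$ have length less than $H$, and identify it with an arc. Let $\varphi:\mathbb R\to(0,\infty)$ satisfy $\varphi(x+y)\le Ce^{|y|}\varphi(x)$ for all $x,y$, and $e^{-CH}\le\varphi\le e^{CH}$ on $I$.*

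*(i) Suppose that $\mathbb E_z\varphi(s+D)\le(1-c)\varphi(s)$ for all $z\in\mathcal A$ with $s\in I$. Then*
$$\pi_\gamma(\varphi(s);\mathcal A\cap\{s\in I\})\le C\{\mathsf m(a)\varphi(a)+\mathsf m(b)\varphi(b)\}.$$

*(ii) Suppose that $\mathbb E_z\varphi(s+D)\ge(1+c)\varphi(s)$ for all such $z$, and that $\varphi(x)$ is comparable on $\mathbb R$ to $e^{\theta(x-a)}$, for a fixed $\theta\in(0,1)$. Then $\mathsf m(a)\le Ce^{\theta(b-a)}\mathsf m(b)$.*

*Proof.* (i) Take $F=\varphi1_I$ in (18). If $s\in I$, then $\mathbb E_zF(s+D)\le(1-c)F(s)$. If $s\notin I$ and the step lands in $I$, it crosses an endpoint $y\in\{a,b\}$. In that case $|D|\ge|s-y|$ and $F(s+D)\le Ce^{|D|}\varphi(y)$. The claim follows from (20), the negligible term being absorbed by (19).

(ii) Let $Q=\sup_{x\le a}\varphi(x)$, which is of order one, and take $F=(\varphi-Q)_+1_I$ in (18). If $s\notin I$, then $F(s+D)\ge0=F(s)$. If $s\in I$, then
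$$F(s+D)\ge(\varphi(s+D)-Q)_+-\varphi(s+D)1_{\{s+D>b\}} .$$
By Jensen's inequality,
$$\mathbb E_zF(s+D)-F(s)\ge cQ\,1_{\{\varphi(s)\ge Q\}}-C\varphi(b)\,\mathbb E_z\big[e^{|D|}1_{\{|D|\ge|s-b|\}}\big].$$
With (19) and (20), this gives $\pi_\gamma(\mathcal A\cap\{s\in I,\ \varphi(s)\ge Q\})\le C\varphi(b)\mathsf m(b)$. Now $\varphi\ge Q$ on $[a+C,\infty)$. If $b-a\ge C+2$, the left-hand side is at least $c\,\mathsf m(a)$ by (19). If not, the claim follows directly from (19). ∎

### C.3 End of the proof

Set
$$\delta=\gamma^3/16,\qquad\beta=(32M)^{-1/2},\qquad\epsilon=\beta\delta/20,\qquad\mathsf m_0=\mathsf m(0),\qquad\mathsf m_1=\mathsf m(H).$$
By (17) and dominated convergence, it suffices to check the hypotheses of Lemma 8 with a fixed margin for the limiting increment $D_\infty=-\gamma V'(s)+\sqrt{2\gamma}Z^2$.

*The slope with the ripple.* Let $\theta=1-\delta$ and $\varphi(s)=\exp\{\theta(s+\gamma^2\sin(s/\gamma))\}$. On $[1,H-1]$ we have $D_\infty=-\gamma+\gamma^2\sin(s/\gamma)+\sqrt{2\gamma}Z^2$. A shift of the Gaussian variable gives, for some $y$ depending on $s$,
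$$\frac{\mathbb E_z\varphi(s+D_\infty)}{\varphi(s)}=e^{-\gamma\theta\delta}\,\mathbb E\exp\big\{\theta\gamma^2\sin(y+\sqrt{2/\gamma}\,Z^2)\big\}.$$
The sine has mean at least $-e^{-1/\gamma}$ and second moment at least $(1-e^{-4/\gamma})/2$. Since $e^x\ge1+x+x^2/3$ on $[-1,1]$ and $\gamma\le1/20$, the last expectation is at least $1+\gamma^4/8$. The ratio is therefore at least $(1-\gamma^4/16)(1+\gamma^4/8)>1$. Lemma 8(ii) and (19) give
$$\mathsf m_0\le Ce^{(1-\delta)H}\mathsf m_1. \tag{21}$$

*The straight slope.* Put $\sigma=-s\in[1,H-1]$. The limiting increment of $\sigma$ is Gaussian with mean $-\gamma$ and variance $2\gamma$. One step therefore multiplies $e^{\theta\sigma}$, in expectation, by $e^{\gamma\theta(\theta-1)}$.

For $\theta=-\epsilon$ this factor exceeds one. Lemma 8(ii), applied to the arc from $-H+1$ to $-\sigma$, gives
$$\mathsf m(-\sigma)\ge ce^{-\epsilon H}\mathsf m_1. \tag{22}$$
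For $\theta=\epsilon$ and $\theta=1-\epsilon$ the factor is less than one. So Lemma 8(i) applies on $[1,H-1]$, in the coordinate $\sigma$, to
$$\varphi(\sigma)=\min\big\{e^{(1-\epsilon)\sigma}/\mathsf m_0,\ e^{\epsilon(\sigma-H)}/\mathsf m_1\big\}.$$
The two endpoint terms are bounded, by (19). Hence, for $\sigma\in[2,H-2]$,
$$\mathsf m(-\sigma)\le C\big\{\mathsf m_0e^{-(1-\epsilon)\sigma}+\mathsf m_1e^{\epsilon H}\big\}.$$
Since $\epsilon\le\delta/2$, we have $(1-\epsilon)(1-\delta/2)\ge1-\delta$. With (21) and (22), we conclude that
$$ce^{-\epsilon H}\mathsf m_1\le\mathsf m(-\sigma)\le Ce^{\epsilon H}\mathsf m_1\qquad\text{for }(1-\delta/2)H\le\sigma\le H-2. \tag{23}$$

*A test function.* The arc in (23) contains two disjoint arcs of half-length $w=\delta H/10$. One of them, say $I$ with centre $x_0$, satisfies $\pi_\gamma(s\in I)\le1/2$. Let
$$g(z)=\chi(r/N)\big(e^{\beta(w-|s-x_0|)}-1\big)_+ .$$
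Then $\mathrm{Var}_{\pi_\gamma}(g)\ge\pi_\gamma(g^2)/2$. On $\mathcal A$ we have $|\nabla g|\le2\beta(g+1)1_{\{s\in I\}}$, and everywhere $|\nabla g|\le e^{CH}$.

Suppose that $C_P(\pi_\gamma)\le M$. Then, up to a negligible term,
$$\pi_\gamma(g^2)\le16M\beta^2\big\{\pi_\gamma(g^2)+\pi_\gamma(\mathcal A\cap\{s\in I\})\big\}.$$
As $16M\beta^2=1/2$, the upper bound in (23) gives $\pi_\gamma(g^2)\le CHe^{\epsilon H}\mathsf m_1$. On the other hand $2\beta w=4\epsilon H$, so the lower bound in (23) gives
$$\pi_\gamma(g^2)\ge ce^{2\beta w}\mathsf m(x_0)\ge ce^{3\epsilon H}\mathsf m_1 .$$
These two bounds are incompatible for large $H$. Hence $C_P(\pi_\gamma)>M$. ∎

## D Additional technical results

The two lemmas below are standard.

**Lemma 9.** *Let $\nu$ have a density. Suppose that $\mathrm{Ent}_\nu(g^2)\le A\nu(|\nabla g|^2)+\nu(g^2)/2$ for all bounded Lipschitz $g$. Then $C_{LS}(\nu)\le8A$.*

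*Proof.* If $\nu(g\ne0)\le1/2$, Jensen's inequality gives $\mathrm{Ent}_\nu(g^2)\ge\nu(g^2)\log2$. Apply this to the positive and negative parts of $g$ minus its median. We get
$$\mathrm{Var}_\nu(g)\le\frac{A}{\log2-1/2}\,\nu(|\nabla g|^2)\le6A\,\nu(|\nabla g|^2).$$
Rothaus' lemma [6, Section 5.1] states that $\mathrm{Ent}_\nu(g^2)\le\mathrm{Ent}_\nu((g-\nu(g))^2)+2\mathrm{Var}_\nu(g)$. The right-hand side is at most $(A+15A)\nu(|\nabla g|^2)$. ∎

**Lemma 10.** *Let $w$ be a positive function on an interval $I$ containing $J=[-2,2]$. Suppose that $w(y)\le Ae^{-|y-x|}w(x)$ whenever $x$ lies between $0$ and $y$, and that $w\ge w(0)/A$ on $J$. Let $\bar g$ be the average of a Lipschitz function $g$ over $J$. Then*
$$\int_I(g-\bar g)^2w\le C(A)\int_I(g')^2w .$$

*Proof.* By the Cauchy–Schwarz inequality, $(g(y)-g(0))^2\le2\big|\int_0^yg'(x)^2e^{|y-x|/2}dx\big|$. Multiplying by $w(y)$ and integrating gives $\int_I(g-g(0))^2w\le4A\int_I(g')^2w$. It remains to note that $(g(0)-\bar g)^2\le2\int_J(g')^2$ and $\int_Iw\le2Aw(0)\le2A^2\inf_Jw$. ∎
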